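\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\td}{\widetilde}
\newcommand{\snabla}{{\,\slash\!\!\!\nabla}}
\newcommand{\LE}{{L\!E}}
\newcommand{\WLE}{{W\!L\!E}}
\newcommand{\NLE}{{N\!L\!E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\dv}{div}
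\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[Weighted Local Energy Decay]
{A Short Proof of Weighted Local Energy Decay on Radiating Black Hole Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted local energy decay estimates of Oliver and Sterbenz
for scalar waves on radiating spacetimes. One multiplier handles all weights $0<a\leq 1$.
The conformal energy estimate therefore needs no separate argument, and it comes out in a
stronger form, with no dyadic loss in time.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

Oliver and Sterbenz \cite{OS} showed that on a radiating spacetime, local energy decay implies
a scale of weighted estimates with any number of vector fields. The scale runs from the
energy at $a=0$ to the conformal energy at $a=1$. In this paper we give a simpler
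proof of their theorem.

The first simplification concerns multipliers. In \cite{OS} the ranges $0<a\leq\frac12$,
$\frac12\leq a<1$ and $a=1$ use three different vector fields. The last is the conformal Morawetz
field, which gives no coercive bulk term inside the light cone. The resulting local energy norm is only
bounded on dyadic time intervals, and much of the difficulty in \cite{OS} comes from estimating
errors and commutators with this weaker norm. We use one multiplier whose bulk term remains
coercive at $a=1$. H\"older's inequality then controls all errors for $0<a\leq 1$.

The second simplification concerns commutators. We use the equation once, at the level of operators, to
remove all second order error terms at large distances. The functions $\Gamma^I\phi$ then solve a system of wave equations with a small
first order coupling, and no tensorial structure has to be followed through repeated commutations.

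We begin with the hypotheses and the statement, and then compare with earlier work.
Numbered references to \cite{OS} are to the arXiv version. No result of that paper is used in the proof.

\subsection{Notation and Assumptions on the Metric}

Let $\mathcal{K}\subset\mathbb{R}^3$ be compact, possibly empty, with smooth boundary and connected complement.
Let $g$ be a smooth Lorentzian metric on $\mathcal{M}=[0,\infty)\times(\mathbb{R}^3\setminus\mathcal{K})$
with $-g^{00}\approx 1$ and $|\det g|\approx 1$ in the coordinates $(t,x)$. Given a function $u$ as below, put:
\[
	r=|x| \ , \quad \tau_x=\langle x\rangle \ , \quad \tau_-=\langle u\rangle \ , \quad
	\tau_+=\tau_-+\tau_x \ , \quad \tau_0=\tau_-/\tau_+ \ , \quad
	\omega=x/\tau_x \ , \quad \cW=\{\tfrac12 t<r<2t\} \ .
\]
We write $\partial=(\partial_t,\partial_x)$ for derivatives in the coordinates $(t,x)$, and
$\partial^b=(\partial_u,\partial_x^b)$ for derivatives in the Bondi coordinates $(u,x)$.
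Subscripts denote Bondi derivatives: $f_u=\partial_uf$ and $f_r=\partial_r^bf$.

Unless otherwise indicated, spacetime norms and integrals are over the slab $0\leq t\leq T$, and $\sup_t$ is over $[0,T]$.
A subscript $x$ marks a fixed time norm. Both $H^s$ and $H^s_x$ include time derivatives.
The prefixes $\ell^p_r,\ell^p_u,\ell^p_t$ denote $\ell^p$ sums over the regions where
$\tau_x,\tau_-,\langle t\rangle$ have a given dyadic size.
Implicit constants may depend on the spacetime and on the indices $a,s,k$, but not on $\phi$ or $T$.
Dependence on a large radius $R$ is always shown, by $C_R$ or $\lesssim_R$, and $o_R(1)$ tends to zero as $R\to\infty$.

\begin{defn}[Radiating metrics]\label{rad_defn}
We call $g$ radiating if there is a smooth function $u$ with these properties:
\begin{enumerate}[I)]
\item One has $\partial_tu\approx 1$, every $\partial^J\partial u$ is bounded, and
$\partial u-(1,-\omega)\to0$ as $r\to\infty$, uniformly in $t$.
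Moreover $u=t-\tau_x$ outside the set $\{t>2,\ \frac45t<r<\frac54t\}$.
\item Let $\cZ$ be the space of functions $q$ for which every $(\tau_-\partial_u)^i(\tau_x\partial_x^b)^Jq$ lies in
$\ell^1_rL^\infty(\mathcal{M})\cap\ell^1_u\ell^1_rL^\infty(\cW)$. Then in Bondi coordinates, with $|g|=|\det g|$:
\begin{equation}
	g^{ij}-\delta^{ij},\ g^{ui}+\omega^i\in\cZ \ , \quad
	|g|^\frac12g^{ui}+\omega^i\in\tau_0^\frac12\cZ \ , \quad
	g^{ui}-\omega^i\omega_jg^{uj}\in\tau_0\cZ \ , \quad
	g^{uu}\in\tau_0^2\cZ \ . \label{metric}
\end{equation}
\end{enumerate}
\end{defn}

Integrating $\partial_tu$ from $t=0$ gives $u+\tau_x\approx t$, so $\tau_+\approx\langle(t,x)\rangle$.
We have $\tau_+\approx\tau_x$ on $\cW$, and $\tau_0\approx1$ both outside $\cW$ and where $r\leq\frac34t$.
The frames $\partial$ and $\partial^b$ define equivalent Sobolev norms.

\begin{rem}
This is the setting of \cite[Definition 1.1]{OS}, with the standing normalization of $u$ from
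\cite[Remark 1.4]{OS} and with weaker bounds on $\partial u$. The uniform nondegeneracy of $g$
is implicit there (see \cite[Lemma 4.1]{OS}). We have replaced the weight $\langle(t,x)\rangle$ by the
equivalent weight $\tau_+$, which is easier to differentiate.
\end{rem}

\subsection{The Local Energy Hypothesis}

As in \cite{OS} we fix a large radius $R_0\geq1$. We require that $\mathcal{K}\subset\{r<\frac12R_0\}$ and that
$g^{ij}$ is uniformly positive definite in $r>\frac12R_0$. Let
$\lp{f}{\LE}=\lp{\tau_x^{-1/2}f}{\ell^\infty_rL^2}$ and $\lp{F}{\LE^*}=\lp{\tau_x^{1/2}F}{\ell^1_rL^2}$.
With all sums over $|J|\leq s$, put:
\begin{align*}
	\lp{\phi}{\LE^s_{class}}&=\sum\lp{(\partial\partial^J\phi,\tau_x^{-1}\partial^J\phi)}{\LE} \ , \qquad
	\lp{F}{\LE^{*,s}}=\sum\lp{\partial^JF}{\LE^*} \ ,\\
	\lp{\phi}{\WLE^s_{class}}&=\sum\big(\lp{\partial\partial^J\phi}{\LE(r>R_0)}+\lp{\tau_x^{-1}\partial^J\phi}{\LE}\big) \ ,\\
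	\lp{F}{\WLE^{*,s}}&=\lp{F}{\LE^{*,s}}+\sum\lp{\partial\partial^JF}{L^2(r<R_0)} \ .
\end{align*}
Throughout, $\phi$ is real, smooth on the closure of the slab, and zero for large $r$ (see Remark \ref{scope_rem}).

\begin{assum}[Weak and stationary local energy decay]\label{LE_assum}
For each $s\geq0$ and all such $\phi$:
\begin{align}
	\sup_t\lp{\partial\phi(t)}{H^s_x}+\lp{\phi}{\WLE^s_{class}} \ &\lesssim\
	\lp{\partial\phi(0)}{H^s_x}+\lp{\Box_g\phi}{\WLE^{*,s}+L^1_tH^s_x} \ , \label{weak_LE}\\
	\sup_t\lp{\partial\phi(t)}{H^s_x}+\lp{\phi}{\LE^s_{class}} \ &\lesssim\
	\lp{\partial\phi(0)}{H^s_x}+\lp{\phi}{L^2(r<R_0)}+\lp{\partial_t\phi}{H^s(r<R_0)}
	+\lp{\Box_g\phi}{\LE^{*,s}} \ . \label{stat_LE}
\end{align}
\end{assum}

\subsection{Weighted norms and vector fields}

The following definitions are those of \cite{OS}.

\begin{defn}[Null and weighted norms]
Let $\lp{f}{\NLE}=\lp{\tau_-^{-1/2}f}{\ell^\infty_uL^2(\cW)}$ and
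$\lp{F}{\NLE^*}=\lp{\tau_-^{1/2}F}{\ell^1_uL^2(\cW)}$, and:
\[
	\lp{\phi}{\WLE^s}=\lp{\phi}{\WLE^s_{class}}
	+\sum_{|J|\leq s}\lp{(\partial_x^b(\partial^b)^J\phi,\tau_x^{-1}\partial^J\phi)}{\NLE(r>R_0)} \ .
\]
For $0<a\leq1$ let $\sigma=\max\{a,\frac12\}$ and
$\Lambda[\phi]=\tau_+^a\big(\tau_0^\sigma|\partial\phi|+|\partial_x^b\phi|+\tau_x^{-1}|\phi|\big)$. Then:
\begin{align*}
	\lp{\phi(t)}{E^a}&=\lp{\Lambda[\phi](t)}{L^2_x} \ , \qquad
	\lp{\phi}{S^a}=\lp{\Lambda[\phi]}{\LE}+\lp{\tau_+^a\tau_x^{-1}\partial_r^b(\tau_x\phi)}{\NLE} \ ,\\
	\lp{F}{N^a}&=\lp{\tau_+^a\tau_0^\frac12F}{\LE^*}+\lp{\tau_+^a\partial F}{L^2(r<R_0)}+\lp{\tau_+^aF}{\NLE^*} \ .
\end{align*}
The norm $S^{1,\infty}$ is $S^1$ with $\LE$ replaced by $\ell^\infty_t\LE$. The norm $N^{1,1}$ is $N^1$
with $\LE^*$ and $L^2$ replaced by $\ell^1_t\LE^*$ and $\ell^1_tL^2$.
\end{defn}

\begin{defn}[Vector fields]
Let $\mathbb{L}$ consist of:
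\[
	\partial_u \ , \qquad \partial_i^b-\omega^i\partial_u \ , \qquad
	\Omega_{ij}=x^i\partial_j^b-x^j\partial_i^b \ , \qquad S=u\partial_u+r\partial_r^b \ .
\]
We write $\Gamma^I$ for a product of $|I|$ members of $\mathbb{L}$, and $\phi^{(k)}=(\Gamma^I\phi)_{|I|\leq k}$.
A subscript $k$ on a norm means that it is applied to $\phi^{(k)}$. A norm with subscript $-1$ is zero.
\end{defn}

\subsection{The Main Result}

\begin{thm}[Weighted local energy decay]\label{main_thm}
Let $g$ be radiating and satisfy Assumption \ref{LE_assum}. For $0\leq a\leq1$ and integers $s,k\geq0$
there is a radius $B=B(a,s,k)$ such that the following hold for all $T\geq1$.
\begin{enumerate}[I)]
\item For $a=0$:
\begin{multline}
	\sup_t\lp{\partial\phi^{(k)}(t)}{H^s_x}+\lp{\phi}{\WLE^s_k} \ \lesssim\
	\sum_{|I|\leq k}\sum_{|J|\leq s}\lp{(\tau_x\partial_x)^I\partial_x^J\partial\phi(0)}{L^2_x}\\
	+\lp{\phi}{H^{s+3}_{k-1}(r<B)}+\lp{\Box_g\phi}{\WLE^{*,s}_k+L^1_tH^s_{x,k}} \ . \label{main0}
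\end{multline}
\item For $0<a\leq1$:
\begin{equation}
	\sup_t\lp{\phi(t)}{E^a_k}+\lp{\phi}{S^a_k} \ \lesssim\
	\sum_{|I|\leq k}\lp{\tau_x^a(\tau_x\partial_x)^I\partial\phi(0)}{L^2_x}
	+\lp{\tau_+^{a-1}\phi}{H^1_{k+1}(r<B)}+\lp{\Box_g\phi}{N^a_k} \ . \label{maina}
\end{equation}
\item In particular, for $a=1$:
\begin{equation}
	\sup_t\lp{\phi(t)}{E^1_k}+\lp{\phi}{S^{1,\infty}_k} \ \lesssim\
	\sum_{|I|\leq k}\lp{\tau_x(\tau_x\partial_x)^I\partial\phi(0)}{L^2_x}
	+\lp{\phi}{\ell^1_tH^1_{k+1}(r<B)}+\lp{\Box_g\phi}{N^{1,1}_k} \ . \label{main1}
\end{equation}
\end{enumerate}
\end{thm}

With Part II restricted to $a<1$, this is \cite[Theorem 1.14]{OS}. Part III follows from Part II at $a=1$
by the inclusions $S^1\subset S^{1,\infty}$, $\ell^1_tH^1\subset H^1$ and $N^{1,1}\subset N^1$.
So we only need to prove Parts I and II.

\begin{rem}\label{scope_rem}
The condition $T\geq1$ is used only to bound higher time derivatives at $t=0$, as in \cite[Lemma 6.3]{OS}.
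It is not needed when no such derivatives occur. When they do occur some lower bound on $T$ is necessary, as one sees by taking
$\phi=t^2f(x)$ and $T\to0$.

The support condition on $\phi$ may be replaced by finiteness of the first term on the left,
together with $\tau_x^{-1}\phi^{(k)}\in L^\infty_tL^2_x$. Indeed, cutting off smoothly at $r\approx R\gg T$ produces a commutator of size
$O_\phi((T/R)^{1/2})$ in the source norms of \eqref{main0} and \eqref{maina}, and one lets $R\to\infty$.
\end{rem}

\subsection{Remarks on earlier work}

The closest work is of course \cite{OS}, which extends Oliver's treatment \cite{O} of nontrapping metrics. We know of no other proof
of the theorem. Moschidis \cite{M} develops a related theory with time independent weights under different hypotheses.
The pointwise and nonlinear results in \cite{OS} are applications of the theorem, and we do not revisit them.

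We keep the general plan of \cite{OS}, which combines a multiplier at large $r$ with
a time weighted local energy estimate inside the light cone. This plan goes back to Blue and Sterbenz \cite{BS}, and the use of local energy decay
to control commutators goes back to Keel, Smith and Sogge \cite{KSS}. Estimates of the type \eqref{stat_LE} come from
Metcalfe, Tataru and Tohaneanu \cite{MTT}. Our Propositions \ref{int_prop} and \ref{loc_prop}, Lemma \ref{data_lem},
and Section \ref{a0_sect} are shortened versions of arguments in \cite{OS}.

Our multiplier \eqref{mult} is assembled from known pieces: the $r^p$ fields of Dafermos and Rodnianski \cite{DR},
Alinhac's ghost weight \cite{A}, and terms like those in the proof of \cite[Lemma 5.4]{OS}. The first two are also combined in
\cite{MR,MS}, and fractional conformal multipliers appear in \cite{LS}. What matters here is the relative size of the pieces. At $a=1$ the
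multiplier is essentially $r^2\partial_r^b+\frac14\tau_-r\partial_r^b+\delta\tau_-^2\partial_u$ with $\delta$ small. In the
Morawetz field $2r^2\partial_r^b+2ur\partial_r^b+u^2\partial_u$ the bulk terms of the three pieces cancel exactly. In ours each piece dominates the
negative contribution of the next, as in the hierarchy of \cite{DR}.

The identity behind Lemma \ref{comm_lem} is that of Klainerman and Sideris \cite{KS}, which is used as a
pointwise inequality in \cite[Lemma 4.13]{OS}. Working with modules of weighted vector fields is standard in microlocal treatments of
null infinity; see for instance \cite{HV}.

With these changes several parts of \cite{OS} are no longer needed: the componentwise analysis of Lie derivatives (Lemma 4.3),
the conformal identity with a truncated potential (Lemma 2.4), the approximate null frame (Lemma 4.9), the endpoint summation lemma
(Lemma 4.10), and the integrations by parts for commutators at $a=1$ (Lemma 6.5, Parts II and III).

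\subsection{Outline of the paper}

Section \ref{alg_sect} contains the commutator and multiplier identities. Section \ref{k0_sect} proves the estimates for $k=0$, and
Section \ref{k_sect} adds vector fields. Three Hardy inequalities are proved in the Appendix. Apart from calculus we use only
Poincar\'e's inequality and interior elliptic regularity.


\section{Identities in Bondi Coordinates}\label{alg_sect}

\subsection{Symbols}

Let $\cS$ be the algebra of functions which remain bounded after any number of applications of $\tau_-\partial_u$ and $\tau_x\partial_x^b$.
These fields map each weight $\tau\in\{\tau_-,\tau_x,\tau_+\}$ into $\tau\cS$. Hence every bounded product of powers of the weights belongs to $\cS$.
An example we use often is:
\[
	(\tau_x\tau_0)^{-1} \ = \ \tau_-^{-1}+\tau_x^{-1} \ .
\]
The space $\cZ$ is an ideal in $\cS$ containing $\tau_x^{-1}$, and its members tend to zero uniformly as $r\to\infty$.
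In identities the letter $q$ denotes a member of $\cZ$, and in inequalities a finite sum of absolute values of members of $\cZ$.
It may change from line to line but never depends on $R$. Summability of $q$ enters only through the next lemma.

\begin{lem}[Summation]\label{sum_lem}
Let $\Phi=|f_1|+\tau_0^{-1/2}|f_2|$ and $A=\lp{(f_1,f_2)}{\LE(r>R)}+\lp{f_2}{\NLE(r>R)}$. Then:
\[
	\lp{q\tau_x^{-1}\Phi}{\LE^*(r>R)}+\lp{q\tau_x^{-1}\tau_0^{-\frac12}\Phi}{\NLE^*(r>R)}\leq o_R(1)A \ , \qquad
	\int_{r>R}q\tau_x^{-1}\Phi^2\,dxdt\leq o_R(1)A^2 \ .
\]
In particular, if $F$ is supported in $r\geq R\geq R_0$, then:
\begin{equation}
	|F|\lesssim q\,\tau_x^{-1}\tau_0^{-\frac12}\tau_+^{-a}\Lambda[\phi]
	\quad\Longrightarrow\quad \lp{F}{N^a}\leq o_R(1)\lp{\phi}{S^a} \ . \label{small_source}
\end{equation}
\end{lem}

\begin{proof}
Divide $\cW$ into blocks on which $\tau_x$ and $\tau_-$ have fixed dyadic size, and its complement into blocks on which $\tau_x$ does.
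Since $\tau_x\tau_0\approx\tau_-$ on $\cW$ and $\tau_0\approx1$ elsewhere, the $L^2$ norm of $\tau_x^{-1/2}\Phi$ on the part of any block in $r>R$ is $O(A)$.
The suprema of $q$ over the blocks are summable, so their sum over the blocks meeting $r>R$ is $o_R(1)$. Now add up the blocks.
For \eqref{small_source} take $f_1=\Lambda[\phi]$ and $f_2=0$.
\end{proof}

We also record how vector fields act on a cylinder $r<R$. Where $u=t-\tau_x$, the members of $\mathbb{L}$ are:
\begin{equation}
	\partial_t \ , \qquad \partial_i \ , \qquad x^i\partial_j-x^j\partial_i \ , \qquad
	S=(t-\tau_x^{-1})\partial_t+x^i\partial_i \ . \label{flat_fields}
\end{equation}
This covers the cylinder except for a bounded set. So on the cylinder $S-t\partial_t$ has coefficients which are bounded with all derivatives,
and powers of $\tau_+$ may be moved past $\partial$ and $\Gamma$ in Sobolev norms. Also each $\partial_\alpha$ is a combination of members of $\mathbb{L}$ with such coefficients.
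Therefore:
\begin{equation}
	\lp{\tau_+^a\partial_tf}{H^m(r<R)}+\lp{\tau_+^{a-1}f}{H^{m+1}(r<R)} \ \lesssim_R\ \lp{\tau_+^{a-1}f}{H^m_1(r<R)} \ . \label{trade}
\end{equation}

\subsection{The Wave Operator and Its Commutators}

By \eqref{metric} we have $|g|^{-1}-|\omega|^2\in\cZ$, and so $|g|^{\pm1/2}-1\in\cZ$. Put $G^{\alpha\beta}=|g|^{1/2}g^{\alpha\beta}$
and $P=|g|^{1/2}\Box_g=\partial^b_\alpha G^{\alpha\beta}\partial^b_\beta$. In $r\geq1$ let $\hat x=x/r$ and write $G=\eta+\cR$, where
$\eta^{uu}=0$, $\eta^{ui}=-\hat x^i$ and $\eta^{ij}=\delta^{ij}$.
Since $\hat x-\omega\in\tau_x^{-2}\cS\subset\tau_0\cZ$, the conditions \eqref{metric} give:
\begin{equation}
	\cR^{ij}\in\cZ \ , \qquad \cR^{ui}\in\tau_0^\frac12\cZ \ , \qquad
	\cR^{ui}-\hat x^i\hat x_j\cR^{uj}\in\tau_0\cZ \ , \qquad \cR^{uu}\in\tau_0^2\cZ \ . \label{R_bnds}
\end{equation}
Correspondingly $P=P_0+Q$, where $P_0$ is the flat wave operator in the coordinates $(u+r,x)$. It commutes with the rotations
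and with the flat translations $\td\partial\in\{\partial_u,\partial_i^b-\hat x^i\partial_u\}$, and $[P_0,S]=2P_0$.

A product of classes of operators will mean the set of finite sums of compositions. Let $\cV$ be the span over $\cS$ of
$\tau_x\tau_0\partial_u$ and the $\tau_x\partial_i^b$, and set:
\[
	\cV^2=\cV+\cV\cV \ , \qquad \cE=\tau_x^{-2}\tau_0^{-\frac12}\cZ\cV \ , \qquad
	\cQ=\tau_x^{-2}\tau_0^{-\frac12}\cZ\cV^2 \ .
\]
Thus $\cE$ consists of the vector fields:
\begin{equation}
	\sE \ = \ \tau_x^{-1}\tau_0^{-\frac12}\big(q\,\tau_0\partial_u+q^i\partial_i^b\big) \ . \label{E_form}
\end{equation}
The class $\cV$ is closed under brackets, and it contains $\partial^b$ and every member of $\mathbb{L}$ other than $S$.
Moreover $[S,\partial^b_\alpha]=-\partial^b_\alpha$. It follows that commutation with a member of $\cV\cup\mathbb{L}$ preserves
each of $\cV$, $\cE$ and $\cQ$. Finally, expanding $Q=\partial^b_\alpha\cR^{\alpha\beta}\partial^b_\beta$ and using \eqref{R_bnds}, we get:
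\begin{equation}
	Q \ = \ q\,\tau_0^2\partial_u^2+q^i\tau_0^\frac12\partial_i^b\partial_u+q^{ij}\partial_i^b\partial_j^b+\sE \ \in\ \cQ \ . \label{Q_form}
\end{equation}

\begin{lem}[The commuted equations]\label{comm_lem}
There is a radius $R_1$ such that for every $I$:
\begin{align}
	\Box_g\Gamma^I \ &= \ \Gamma^I\Box_g+\sum_{|J|<|I|}A_J\Gamma^J &&\hbox{on }\mathcal{M} \ , \label{comm_near}\\
	\Box_g\Gamma^I \ &= \ \sum_{|J|\leq|I|}\big(c_J\Gamma^J\Box_g+\sE_J\Gamma^J\big) &&\hbox{in }r\geq R_1 \ . \label{comm_far}
\end{align}
Here $c_J\in\cS$, $\sE_J\in\cE$, and $A_J$ has order at most two in $\partial^b$ with coefficients in $\cS$.
\end{lem}

\begin{proof}
The operators of the type $A_J$ include $\Box_g$ and are preserved by commutation with $\mathbb{L}$. This gives \eqref{comm_near}.
For \eqref{comm_far} we work in $r\geq1$. Let $\rho=r\partial_r^b$, and let $\equiv$ denote equality modulo $\cN=\cV+\cV\mathbb{L}$.
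Note that $\cS\cN\subset\cN$ and $\mathbb{L}\cV\subset\cN$.

\step{1}{Reduction to one second order operator}
The identities:
\[
	\tau_-\partial_u=\tau_-^{-1}\partial_u+u\tau_-^{-1}(S-\rho) \ , \qquad r\partial_i^b=\hat x^i\rho+\hat x^j\Omega_{ji} \ ,
\]
show that any $V\in\cV$ lies in $c\rho+\cS\mathbb{L}$ for some $c\in\cS$. For two such fields we get
$VV'\equiv c\rho V'\equiv cV'\rho\equiv cc'\rho^2$. Thus $\cV^2\subset\cS\rho^2+\cN$.

\step{2}{Use of the equation}
We have $r^2P_0=-2r\partial_u\rho+\rho^2+\rho-2r\partial_u+\sum_{i<j}\Omega_{ij}^2$. Multiply by $u/\tau_+$ and substitute $u\partial_u=S-\rho$ in the first term.
Since $ur^2\tau_+^{-1}Q\in\cZ\cV^2$, Step 1 gives:
\[
	\frac{ur^2}{\tau_+}P \ \equiv\ \Big(\frac{u+2r}{\tau_+}+q\Big)\rho^2 \ .
\]
Now $u+2r=(u+\tau_x)+(2r-\tau_x)\approx\tau_+$. So the coefficient on the right has an inverse in $\cS$ on some region $r\geq R_1$.
There $\cV^2\subset\tau_x^2\tau_0\cS P+\cN$, and hence:
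\begin{equation}
	\cQ \ \subset\ \cS P+\cE+\cE\mathbb{L} \ . \label{KS}
\end{equation}

\step{3}{Commutation}
We claim $[P,\Gamma]\in\cS P+\cQ$ for $\Gamma\in\mathbb{L}$. We know that $[Q,\Gamma]\in\cQ$ and $[P_0,S]=2P-2Q$.
The only other nonzero commutators are $[P_0,\partial_i^b-\omega^i\partial_u]=[P_0,\hat x^i-\omega^i]\partial_u$,
which lie in $\tau_x^{-3}\cV^2\subset\cQ$. This proves the claim, and \eqref{KS} turns it into
$P\Gamma\in(\Gamma+\cS)P+\cE+\cE\mathbb{L}$. Induction on $|I|$ gives \eqref{comm_far} with $P$ in place of $\Box_g$.
This suffices because $|g|^{\pm1/2}\in\cS$.
\end{proof}

\subsection{The Multiplier Identity}

Let $d\mu=w\,dudx$ with $w=1$ or $w=r^{-2}$, and let $\dv W=w^{-1}\partial^b_\alpha(wW^\alpha)$. For a vector field $X$
and a function $f$ supported in $r\geq R_0$, put:
\[
	K_G=-\tfrac12\big(\mathcal{L}_XG+(\dv X)G\big)(df,df) \ , \qquad
	\Theta_X=\tfrac12G(df,df)\,Xt-G(dt,df)\,Xf \ .
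\]
By the Leibniz rule, the vector field $(Xf)\,G\,df-\frac12G(df,df)X$ has divergence $Xf\,\dv(G\,df)+K_G$.
Since $dudx=\partial_tu\,dtdx$, we obtain for $0\leq t_1\leq T$:
\begin{equation}
	\int\Theta_X\,\partial_tu\,w\,dx\,\Big|_{t=0}^{t=t_1}+\int_{t<t_1}K_G\,d\mu
	\ = \ -\int_{t<t_1}Xf\,\dv(G\,df)\,d\mu \ . \label{energy_iden}
\end{equation}
Note that $K_G=K_\eta+K_\cR$.

Two cutoffs are fixed from now on. For $R\geq\max\{R_0,R_1\}$ let $\zeta=\zeta_0(r/R)$, where $\zeta_0$ is smooth,
vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $U\geq1$ let $\chi=\chi(u)=3-\arctan(u/U)$. Then:
\begin{equation}
	1\leq\chi\leq5 \ , \qquad 0<-\chi'\leq\tau_-^{-1} \ , \qquad
	\lp{f}{\NLE}^2\lesssim\sup_U\int_\cW|\chi'|f^2\,dxdt \ . \label{ghost}
\end{equation}
All constants below are independent of $U$.


\section{Proof of the Estimates for $k=0$}\label{k0_sect}

\begin{thm}[Estimates without vector fields]\label{k0_thm}
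For $s\geq0$, $0<a\leq1$, a suitable $B=B(a)$, and all $T>0$:
\begin{align}
	\sup_t\lp{\partial\phi(t)}{H^s_x}+\lp{\phi}{\WLE^s} \ &\lesssim\
	\lp{\partial\phi(0)}{H^s_x}+\lp{\Box_g\phi}{\WLE^{*,s}+L^1_tH^s_x} \ , \label{k0_0}\\
	\sup_t\lp{\phi(t)}{E^a}+\lp{\phi}{S^a} \ &\lesssim\
	\lp{\tau_x^a\partial\phi(0)}{L^2_x}+\lp{\tau_+^{a-1}\phi}{H^1_1(r<B)}+\lp{\Box_g\phi}{N^a} \ . \label{k0_a}
\end{align}
\end{thm}

We prove \eqref{k0_a} first, and return to \eqref{k0_0} in Section \ref{a0_sect}.

\subsection{Reduction to Interior and Exterior Estimates}

Write $\Lambda=\Lambda[\phi]$ and $\cI=\{t\geq1,\ r\leq\frac12t\}$. Let $\bM$ be the left side of \eqref{k0_a},
let $\bD$ be its right side with $B=2R$, and let $\Err$ denote any quantity of the form:
\[
	\Err \ = \ o_R(1)\bM^2+C_R\bD(\bD+\bM) \ .
\]

\begin{prop}[Interior estimate]\label{int_prop}
One has:
\[
	\sup_t\lp{\Lambda(t)}{L^2_x(\cI)}+\lp{\Lambda}{\LE(\cI)} \ \lesssim\ \lp{\tau_+^{-\frac12}\Lambda}{L^2(r<\frac34t)}+\bD \ .
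\]
\end{prop}

\begin{prop}[Exterior estimate]\label{ext_prop}
For all large $R$:
\begin{equation}
	\sup_t\lp{\Lambda(t)}{L^2_x(\cI^c)}^2+\lp{\tau_+^a\tau_x^{-1}\partial_r^b(\tau_x\phi)}{\NLE}^2
	+\lp{\tau_+^{-\frac12}\Lambda}{L^2(r<\frac34t)}^2 \ \leq\ \Err \ . \label{ext_est}
\end{equation}
\end{prop}

\begin{proof}[Proof that Propositions \ref{int_prop} and \ref{ext_prop} imply \eqref{k0_a}]
On $\cI^c$ we have $t\lesssim\tau_x$, so integration in time gives $\lp{\Lambda}{\LE(\cI^c)}\lesssim\sup_t\lp{\Lambda(t)}{L^2_x(\cI^c)}$.
The two propositions therefore give $\bM^2\leq\Err$. Since $\bM$ is finite, fixing $R$ large yields $\bM\lesssim\bD$.
\end{proof}

\subsection{Proof of the Interior Estimate}

Choose a smooth $\kappa(t,x)$ equal to one on $\{1\leq t\leq2,\ r\leq\frac12t\}$ and supported in
$\{\frac12<t<4,\ r<\frac34t\}$. For $j\geq0$ let $\kappa_j=\kappa(2^{-j}\cdot)$ and $f_j=2^{aj}\kappa_j\phi$.
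Apply \eqref{stat_LE} to $f_j$ with $s=0$, and use \eqref{weak_LE} to bound the term $\lp{f_j}{L^2(r<R_0)}$. The data vanish, so:
\begin{equation}
	\sup_t\lp{\partial f_j(t)}{L^2_x}+\lp{f_j}{\LE^0_{class}} \ \lesssim\
	\lp{\partial_tf_j}{L^2(r<R_0)}+\lp{2^{aj}\kappa_j\Box_g\phi}{\WLE^{*,0}}
	+\lp{2^{aj}[\Box_g,\kappa_j]\phi}{\WLE^{*,0}} \ . \label{dyadic_LE}
\end{equation}
We take the $\ell^2$ norm in $j$. By \eqref{hardy1} the left side then controls the left side of Proposition \ref{int_prop}.

The supports $O_j$ of the $\kappa_j$ have bounded overlap, and $\tau_x\lesssim\tau_-\approx\tau_+\approx2^j$ on $O_j$.
So the first term on the right contributes $O(\bD)$ by \eqref{trade}, and the second contributes $O(\lp{\Box_g\phi}{N^a})$ by Minkowski's inequality.
On $O_j$ the first order coefficients of $\Box_g$ are $O(\tau_x^{-1})$, so $|2^{aj}[\Box_g,\kappa_j]\phi|\lesssim2^{-j}\Lambda$.
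Summing over the dyadic regions $\tau_x\lesssim2^j$, we bound the third term by:
\[
	\lp{\tau_+^{-\frac12}\Lambda}{L^2(O_j)}+\lp{\tau_+^{a-1}\phi}{H^2(O_j\cap\{r<R_0\})} \ .
\]
Square summation and \eqref{trade} finish the proof. \qed

\subsection{Proof of the Exterior Estimate}

We apply \eqref{energy_iden} with $w=r^{-2}$ to $\psi=r\zeta\phi$. Thus $d\mu=du\,dr\,d\theta$, where $d\theta$ is the measure on
the unit sphere. We write $\int_{\Sigma_t}$ for integration in $dr\,d\theta$ at time $t$, and $\snabla_i=\partial_i^b-\hat x^i\partial_r^b$.
The multiplier is $X=Y\partial_u+Z\partial_r^b$, where:
\begin{equation}
	v=r+\tfrac a4\tau_- \ , \qquad Z=\chi(u)\,r\,v^{2a-1} \ , \qquad
	Y=\delta\big(\tau_-^{2\sigma}v^{2a-2\sigma}+\tau_-^3v^{2a-3}\big) \ , \label{mult}
\end{equation}
and $\delta>0$ is chosen in Step 1. In $r\geq1$ we have $v\approx\tau_+$, $Y\approx\delta v^{2a}\tau_0^{2\sigma}$, and:
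\begin{equation}
	\delta v^{2a-1}\tau_0^3\lesssim-Y_r\lesssim\delta v^{2a-1}\tau_0^{2\sigma} \ , \qquad
	|Y_u|\lesssim\delta v^{2a-1}\tau_0^{2\sigma-1} \ , \qquad
	|Z_r|+\tau_0|Z_u|\lesssim v^{2a-1} \ . \label{mult_bnds}
\end{equation}

\step{1}{The flat bulk term}
From $\eta(d\psi,d\psi)=-2\psi_u\psi_r+\psi_r^2+|\snabla\psi|^2$ and $\dv X=Y_u+Z_r$ we compute:
\[
	K_\eta=-Y_r(\psi_u^2-\psi_u\psi_r)+\big(\tfrac12Z_r-Z_u-\tfrac12Y_u\big)\psi_r^2
	+\big(r^{-1}Z-\tfrac12Z_r-\tfrac12Y_u\big)|\snabla\psi|^2 \ .
\]
Here $Z_r=\chi v^{2a-2}(\frac a4\tau_-+2ar)\geq a\chi v^{2a-1}$. Since $|v_u|\leq\frac a4$, $|2a-1|\leq1$ and $r\leq v$, it follows that:
\[
	\tfrac12Z_r-Z_u \ \geq\ v^{2a-1}\big(\tfrac a4+r|\chi'|\big) \ .
\]
Next let $\vartheta=2-2\sigma$, so that $0\leq\vartheta\leq\min\{1,2-2a\}$. The weighted arithmetic-geometric mean inequality gives:
\[
	r^{-1}Z-\tfrac12Z_r=\tfrac12\chi v^{2a-2}\big(\tfrac a4\tau_-+(2-2a)r\big)
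	\geq\tfrac12v^{2a-2}\big((1-\vartheta)\tfrac a4\tau_-+\vartheta v\big)
	\gtrsim v^{2a-1}\tau_0^{2\sigma-1} \ .
\]
Neither bound degenerates at $a=1$. Finally $\psi_u^2-\psi_u\psi_r\geq\frac12(\psi_u^2-\psi_r^2)$.
By \eqref{mult_bnds} and $0\leq2\sigma-1\leq1$, we can fix $\delta$ so small that:
\begin{equation}
	K_\eta \ \gtrsim\ \tau_+^{2a-1}\big(\tau_0^3|\partial\psi|^2+(1+r|\chi'|)\psi_r^2\big) \ . \label{bulk}
\end{equation}

\step{2}{The boundary term}
Write $d\psi=\psi_udu+\xi$ with $\xi=\partial_i^b\psi\,dx^i$. In $r\geq R$ we have $G=\eta+o_R(1)$ and $dt=du+dr+o_R(1)$. Hence:
\[
	\Theta_{\partial_u}=\psi_u^2-\psi_u\psi_r+\tfrac12|\xi|^2+o_R(1)|\partial\psi|^2 \ \approx\ |\partial\psi|^2 \ .
\]
For the radial field we expand exactly:
\[
	\Theta_{\partial_r^b}=\tfrac12t_rG^{uu}\psi_u^2+\psi_u\,G(du,\,t_r\xi-\psi_rdt)
	+\big(\tfrac12t_rG(\xi,\xi)-\psi_rG(dt,\xi)\big) \ .
\]
The last bracket is $(\frac12+o_R(1))|\xi|^2$. The form $t_r\xi-\psi_rdt$ annihilates $\partial_r^b$, so the radial part of $G^{ui}$
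drops out of the middle term. By \eqref{R_bnds} the first two terms are therefore $O(q)(\tau_0^2\psi_u^2+|\xi|^2)$.
Since $Z\tau_0^2\lesssim Y$ and $Y+Z\approx\tau_+^{2a}$, for large $R$ we conclude:
\begin{equation}
	\Theta_X=Y\Theta_{\partial_u}+Z\Theta_{\partial_r^b} \ \approx\
	\tau_+^{2a}\big(\tau_0^{2\sigma}|\partial\psi|^2+|\partial_x^b\psi|^2\big) \ . \label{flux}
\end{equation}
As $|\partial\zeta|\lesssim r^{-1}$, the right side is $O(r^2\Lambda^2)$. In particular $\int_{\Sigma_0}\Theta_X\lesssim\bD^2$ by \eqref{hardy1}.

\step{3}{The metric error}
Let $\Xi=\tau_+^ar^{-1}\psi_r$, so that $|\Xi|\lesssim\Lambda$. In $r>2R$ it differs from $\tau_+^a\tau_x^{-1}\partial_r^b(\tau_x\phi)$ by $O(r^{-2}\Lambda)$,
and the set $\cW\cap\{r\leq2R\}$ is bounded. Hence:
\begin{equation}
	\lp{\Xi-\tau_+^a\tau_x^{-1}\partial_r^b(\tau_x\phi)}{\NLE}\lesssim R^{-1}\bM+C_R\bD \ , \qquad
	\lp{\Xi}{\LE}+\lp{\Xi}{\NLE}\lesssim\bM+C_R\bD \ . \label{Xi}
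\end{equation}
Let $e_A$ run over the five fields $\tau_0^\sigma\partial_u$, $\tau_0^{-1/2}\partial_r^b$, $\snabla_i$.
Since $\sigma\leq1$, the bounds \eqref{R_bnds} say that $\cR=\sum q^{AB}e_A\otimes e_B$ with $q^{AB}\in\cZ$.

The field $X$ is a combination of $\tau_-\partial_u$ and $r\partial_r^b$ with coefficients $O(\tau_+^{2a-1})$.
So $|Xq^{AB}|\lesssim q\tau_+^{2a-1}$, and both $X\log\tau_0$ and $\dv X$ are $O(\tau_+^{2a-1})$. Furthermore:
\[
	[\partial_u,X]=Y_u\partial_u+Z_u\partial_r^b \ , \qquad [\partial_r^b,X]=Y_r\partial_u+Z_r\partial_r^b \ , \qquad
	[\snabla_i,X]=r^{-1}Z\snabla_i \ .
\]
Thus each $[X,e_A]$ is a combination of the $e_B$ with coefficients $O(\tau_+^{2a-1})$. Indeed, up to sign the only off-diagonal coefficients are
$\tau_0^{\sigma+1/2}Z_u$ and $\tau_0^{-\sigma-1/2}Y_r$, and by \eqref{mult_bnds} both are $O(\tau_+^{2a-1}\tau_0^{\sigma-1/2})$.
The Leibniz rule for $\mathcal{L}_X$ now gives:
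\[
	|K_\cR| \ \lesssim\ q\tau_+^{2a-1}\sum_A|e_A\psi|^2 \ \lesssim\ r^2q\tau_x^{-1}\big(\Lambda+\tau_0^{-\frac12}|\Xi|\big)^2 \ .
\]
By Lemma \ref{sum_lem} and \eqref{Xi} we get $\int|K_\cR|\,d\mu\leq\Err$.

\step{4}{The source}
We have $rP(r^{-1}\psi)=\dv(G\,d\psi)+rP(r^{-1})\psi$ and $P_0(r^{-1})=0$. Therefore:
\[
	\dv(G\,d\psi)=r\td F+r[P,\zeta]\phi \ , \qquad\hbox{where\ \ }
	\td F=\zeta\big(|g|^\frac12\Box_g\phi-rQ(r^{-1})\phi\big) \ .
\]
Since $Q\in\cQ$ we have $|rQ(r^{-1})|\lesssim q\tau_x^{-2}\tau_0^{-1/2}$, so \eqref{small_source} gives $\lp{\td F}{N^a}\lesssim\bD+o_R(1)\bM$.
Also $|X\psi|\lesssim r\tau_+^a(\tau_0^{1/2}\Lambda+|\Xi|)$. We pair $\NLE^*$ with $\NLE$ for the $\Xi$ term on $\cW$, and $\LE^*$ with $\LE$ for
everything else. By \eqref{Xi}:
\[
	\int|r\td F\,X\psi|\,d\mu \ \lesssim\ \lp{\td F}{N^a}(\bM+C_R\bD) \ \leq\ \Err \ .
\]
The commutator is supported in $R\leq r\leq2R$. There $|[P,\zeta]\phi|\lesssim_R\tau_+^{-a}\Lambda$ and
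$|X\psi|\lesssim_R\tau_+^{2a-1}(\tau_+|\partial_t\phi|+|\partial\phi|+|\phi|)$. By Cauchy--Schwarz and \eqref{trade} it contributes at most $C_R\bM\bD$.

\step{5}{Conclusion}
Steps 1--4 and \eqref{energy_iden} show that $\sup_t\int_{\Sigma_t}\Theta_X+\int K_\eta\,d\mu\leq\Err$.
By \eqref{bulk}, \eqref{flux} and \eqref{hardy1}, the right side of the Hardy inequality \eqref{hardy3} is then also at most $\Err$. Altogether:
\begin{multline}
	\sup_t\int_{\Sigma_t}\tau_+^{2a}\big(\tau_0^{2\sigma}|\partial\psi|^2+|\partial_x^b\psi|^2+\tau_+^{-2}\psi^2\big)\\
	+\int\tau_+^{2a-1}\big(\tau_0^3|\partial\psi|^2+\tau_0r^{-2}\psi^2+r|\chi'|\psi_r^2\big)\,d\mu \ \leq\ \Err \ . \label{psi_est}
\end{multline}
The $\chi'$ term, together with \eqref{ghost} and \eqref{Xi}, bounds the second term of \eqref{ext_est}.
In $r>2R$ we have $\phi=\psi/r$, with $\tau_+\approx r$ on $\cI^c$ and $\tau_0\approx1$ where $r<\frac34t$.
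So \eqref{psi_est} also bounds the parts of the first and third terms of \eqref{ext_est} in $r>2R$.

It remains to treat these two terms in $r\leq2R$. On $\cI^c$ we then have $t\leq4R$, so integrating $\partial_t(\phi,\partial\phi)$ from $t=0$
bounds the first term by $C_R\bD^2$. For the third:
\[
	\lp{\tau_+^{-\frac12}\Lambda}{L^2(r<2R)}^2\leq\lp{\Lambda}{L^2(r<2R)}\lp{\tau_+^{-1}\Lambda}{L^2(r<2R)}\leq C_R\bM\bD \ .
\]
This proves Proposition \ref{ext_prop}. \qed

\subsection{Proof of the Estimate for $a=0$}\label{a0_sect}

Now let $\bD$ be the right side of \eqref{k0_0}. By \eqref{weak_LE} only the $\NLE$ terms need to be estimated,
and their part in $R_0<r<2R$ is at most $C_R\bD$. Let $\varphi=\zeta\phi$. With the flat translations $\td\partial$, put:
\[
	\Phi=\sum_{|J|\leq s}\big(|\partial_u\td\partial^J\varphi|+\tau_0^{-\frac12}|\partial_x^b\td\partial^J\varphi|\big) \ , \qquad
	\bM=\sum_{|J|\leq s}\lp{\partial_x^b\td\partial^J\varphi}{\NLE} \ .
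\]
For $|J|\leq s$, estimates \eqref{weak_LE} and \eqref{hardy1} followed by Lemma \ref{sum_lem} give:
\begin{equation}
	\lp{\partial\td\partial^J\varphi}{\LE\cap L^\infty_tL^2_x}+\lp{\td\partial^JP\varphi}{\LE^*+L^1_tL^2_x}\leq C_R\bD \ , \qquad
	\int q\tau_x^{-1}\Phi^2\,dxdt\leq o_R(1)\bM^2+C_R\bD^2 \ . \label{a0_known}
\end{equation}
Fix such a $J$ and let $f=\td\partial^J\varphi$.

\step{1}{The equation for $f$}
Commuting \eqref{Q_form} with $\td\partial$ either differentiates a coefficient, which gains a factor $(\tau_x\tau_0)^{-1}$,
or replaces some $\partial_i^b$ by a member of $\tau_x^{-1}\cS\partial_u$. So $[P,\td\partial]=[Q,\td\partial]$ has the form:
\[
	\tau_x^{-1}\Big(q^{ij}\tau_0^{-1}\partial_i^b\partial_j^b
	+\sum_{l=0,1}\big(q_l\partial_u+q_l^i\tau_0^{-\frac12}\partial_i^b\big)\partial_u^l\Big) \ .
\]
Because $(\tau_x\tau_0)^{-1}\in\cS$, further commutations preserve this form. Thus $[P,\td\partial^J]\varphi$ is a sum of such operators applied to
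$\td\partial^{J'}\varphi$ with $|J'|<s$. Writing the first term as a divergence, we get:
\[
	Pf=\td\partial^JP\varphi+\partial_i^bW^i+O(q\tau_x^{-1}\Phi) \ , \qquad
	W^i=\sum_{|J'|<s}(\tau_x\tau_0)^{-1}q^{ij}_{J'}\,\partial_j^b\td\partial^{J'}\varphi \ .
\]
Since $\partial_u$ is one of the $\td\partial$, we have $|W|+|W_u|\lesssim q\tau_x^{-1}\tau_0^{-1/2}\Phi$.

\step{2}{The multiplier}
Apply \eqref{energy_iden} to $f$ with $w=1$ and $X=\chi(u)\partial_u$. By \eqref{R_bnds}:
\[
	K_G=\tfrac12|\chi'|\big(G^{ij}\partial_i^bf\partial_j^bf-G^{uu}f_u^2\big)-\tfrac12\chi\,(\partial_u\cR)(df,df)
	=\tfrac12|\chi'||\partial_x^bf|^2+O(q\tau_x^{-1}\Phi^2) \ .
\]
The contribution of $W$ to the source is:
\[
	\chi f_u\,\partial_i^bW^i=\partial_i^b(\chi W^if_u)-\partial_u(\chi W^i\partial_i^bf)+\partial_u(\chi W^i)\,\partial_i^bf \ .
\]
The last term is $O(q\tau_x^{-1}\Phi^2)$, and the first two give boundary terms at $t=0,T$. By \eqref{a0_known}, all boundary terms and the
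contribution of $\td\partial^JP\varphi$ are at most $C_R\bD^2$. Hence:
\begin{equation}
	\int|\chi'||\partial_x^bf|^2\,dxdt \ \leq\ o_R(1)\bM^2+C_R\bD^2 \ . \label{a0_flux}
\end{equation}
Take the supremum in $U$, sum in $J$, and fix $R$ large. By \eqref{ghost} this gives $\bM\lesssim\bD$.

\step{3}{Lower order terms}
From \eqref{a0_flux} with $J=0$ and \eqref{hardy2} we get $\lp{\tau_x^{-1}\varphi}{\NLE}\lesssim\bD$. For $1\leq|J|\leq s$, the operator $(\partial^b)^J$
is a combination over $\cS$ of the $\td\partial^{J'}$ with $1\leq|J'|\leq s$. So:
\[
	|\partial_x^b(\partial^b)^J\varphi|+\tau_x^{-1}|\partial^J\varphi| \ \lesssim
	\sum_{1\leq|J'|\leq s}\big(|\partial_x^b\td\partial^{J'}\varphi|+\tau_x^{-1}|\td\partial^{J'}\varphi|\big) \ .
\]
The first term on the right is bounded in $\NLE$ by $\bM$. By \eqref{a0_known} the second is $O(\bD)$ in $L^2$, and therefore in $\NLE$.
This proves \eqref{k0_0}. \qed


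\section{Estimates with Vector Fields}\label{k_sect}

\subsection{Reduction of Theorem \ref{main_thm}}

Write $F=\Box_g\phi$. We need the following three bounds.

\begin{prop}[Sources for the commuted equations]\label{src_prop}
For $|I|\leq k$, $0<a\leq1$ and $R\geq\max\{R_0,R_1\}$:
\begin{align}
	\lp{\Box_g\Gamma^I\phi}{\WLE^{*,s}+L^1_tH^s_x}&\leq o_R(1)\lp{\phi}{\WLE^s_k}
	+C_R\big(\lp{\phi}{H^{s+3}_{k-1}(r<2R)}+\lp{F}{\WLE^{*,s}_k+L^1_tH^s_{x,k}}\big) \ , \label{src0}\\
	\lp{\Box_g\Gamma^I\phi}{N^a}&\leq o_R(1)\lp{\phi}{S^a_k}
	+C_R\big(\lp{\tau_+^a\phi}{H^3_{k-1}(r<2R)}+\lp{F}{N^a_k}\big) \ . \label{srca}
\end{align}
\end{prop}

\begin{prop}[Local regularity]\label{loc_prop}
For $k\geq1$, $0<a\leq1$ and $R\geq R_0$:
\begin{equation}
	\lp{\tau_+^a\phi}{H^3_{k-1}(r<R)} \ \lesssim_R\
	\lp{\tau_+^{a-1}\phi}{H^1_{k+1}(r<R+k)}+\lp{\phi}{S^a_{k-1}}+\lp{F}{N^a_k} \ . \label{loc_est}
\end{equation}
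\end{prop}

\begin{lem}[Initial data]\label{data_lem}
For $0\leq a\leq1$ and $T\geq1$:
\[
	\lp{\tau_x^a\partial\phi^{(k)}(0)}{H^s_x} \ \lesssim\
	\sum_{|I|\leq k}\sum_{|J|\leq s}\lp{\tau_x^a(\tau_x\partial_x)^I\partial_x^J\partial\phi(0)}{L^2_x}
	+\int_0^1\lp{\tau_x^aF^{(k)}(t)}{H^s_x}\,dt \ .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Apply Theorem \ref{k0_thm} to each $\Gamma^I\phi$ with $|I|\leq k$, and sum. The data are handled by Lemma \ref{data_lem}, taken with $s=0$ when $a>0$.
The integral in that lemma is bounded by the source norm in \eqref{main0} or \eqref{maina}.

For $a=0$ use \eqref{src0}, and fix $R$ so large that the $o_R(1)$ term is absorbed. This gives \eqref{main0}.
For $0<a\leq1$ use \eqref{srca} in the same way, and then \eqref{loc_est} if $k\geq1$. This gives \eqref{maina} up to the extra term
$\lp{\phi}{S^a_{k-1}}$ on the right, which is removed by induction on $k$. As noted after the statement, \eqref{main1} follows.
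\end{proof}

\subsection{Proof of the supporting estimates}

\begin{proof}[Proof of Proposition \ref{src_prop}]
Multiply \eqref{comm_far} by $\zeta$ and \eqref{comm_near} by $1-\zeta$, and add. With new coefficients $c_J\in\cS$ this reads:
\[
	\Box_g\Gamma^I\phi=\sum_{|J|\leq k}\zeta\sE_J\Gamma^J\phi+\sum_{|J|<k}(1-\zeta)A_J\Gamma^J\phi+\sum_{|J|\leq k}c_J\Gamma^JF \ .
\]
The last two sums are bounded by the terms with the factor $C_R$. Consider a term $\zeta\sE f$ of the first sum, with $f=\Gamma^J\phi$.
By \eqref{E_form} and \eqref{small_source}, its $N^a$ norm is at most $o_R(1)\lp{f}{S^a}$. Since $[\partial^b,\cE]\subset\cE$, we also have:
\[
	\sum_{|J'|\leq s}|\partial^{J'}(\zeta\sE f)| \ \lesssim\ q\tau_x^{-1}\sum_{|J'|\leq s}
	\big(|\partial_u(\partial^b)^{J'}f|+\tau_0^{-\frac12}|\partial_x^b(\partial^b)^{J'}f|\big) \ .
\]
The left side is supported in $r\geq R$, so Lemma \ref{sum_lem} gives $\lp{\zeta\sE f}{\WLE^{*,s}}\leq o_R(1)\lp{f}{\WLE^s}$.
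\end{proof}

\begin{proof}[Proof of Proposition \ref{loc_prop}]
All constants in this proof may depend on the radii involved.

\step{1}{Gain of one derivative}
Let $m\geq1$ and $\varrho\geq R_0$, and let $f$ vanish near $t=0$. We claim:
\begin{equation}
	\lp{f}{H^{m+1}(r<\varrho)}\lesssim\lp{f}{L^2(r<\varrho+1)}+\lp{\partial_tf}{H^m(r<\varrho+1)}
	+\lp{\Box_gf}{H^{m-1}(r<\varrho+1)}+\lp{\Box_gf}{H^m(r<R_0)} \ . \label{gain}
\end{equation}
Write $\Box_g=L+L'\partial_t$, where $L$ contains only spatial derivatives and $L'$ has order one.
In $O=\{\frac12R_0<r<\varrho+1\}$ the operator $L$ is uniformly elliptic, and its coefficients are bounded with all derivatives, uniformly in $t$.
Let $O'=\{\frac34R_0<r<\varrho\}$. Interior regularity \cite[\S6.3.1]{E} states that
$\lp{f}{H^{m+1}(O')}\lesssim\lp{Lf}{H^{m-1}(O)}+\lp{f}{L^2(O)}$ in purely spatial Sobolev norms on each slice.
Derivatives containing $\partial_t$ already appear on the right of \eqref{gain}. This proves the part of \eqref{gain} in $r>\frac34R_0$.

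For the rest apply \eqref{stat_LE} with $s=m$ to $\zeta_1f$, where $\zeta_1(r)$ equals one in $r\leq\frac34R_0$ and is supported in $r<R_0$.
The term $[\Box_g,\zeta_1]f$ is controlled by the part just proved.

\step{2}{Induction}
Let $\bD$ be the right side of \eqref{loc_est}, and let $\varrho_j=R+k-1-j$. We show for $j=0,\ldots,k-1$ that:
\begin{equation}
	\lp{\tau_+^a\phi}{H^{k+2-j}_j(r<\varrho_j)} \ \lesssim\ \bD \ . \label{loc_ind}
\end{equation}
The case $j=k-1$ is \eqref{loc_est}. The first term of $\bD$ contains $k+2$ derivatives, so it controls the part of \eqref{loc_ind} in $t\leq1$.
Let $\gamma(t)$ be smooth, zero near $t=0$, and equal to $t^a$ for $t\geq1$. Apply \eqref{gain} to $f=\gamma\Gamma^I\phi$, with $|I|\leq j$,
$m=k+1-j$ and $\varrho=\varrho_j$.

The $L^2$ norm of $f$ is bounded by $\lp{\phi}{S^a_{k-1}}$, and the $H^m$ norm of $\partial_tf$ is bounded by the first term of $\bD$ thanks to \eqref{trade}.
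By \eqref{comm_near}:
\[
	\Box_gf=\gamma\Gamma^IF+[\Box_g,\gamma]\Gamma^I\phi+\gamma\sum_{|J|<j}A_J\Gamma^J\phi \ .
\]
Since $m+j=k+1$, the first term is bounded by $\lp{F}{N^a_k}$ both in $H^m(r<R_0)$ and in $H^{m-1}(r<\varrho_j+1)$.
We estimate the other two in $H^m(r<\varrho_j+1)$. The operator $[\Box_g,\gamma]$ has order one, and its coefficients and their derivatives are $O(\tau_+^{a-1})$,
so the second term is bounded by the first term of $\bD$. The third vanishes if $j=0$, and is otherwise bounded by \eqref{loc_ind} for $j-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{data_lem}]
We work in $0\leq t\leq1$, where \eqref{flat_fields} holds and $\tau_-\approx\tau_x$. Let $\mathcal{B}\supset\cS$ be the algebra of functions with all derivatives
$\partial_t^i(\tau_x\partial_x)^J$ bounded there. From \eqref{flat_fields} and
$\tau_x^2\partial_i=\partial_i+x^ix^j\partial_j+x^j\Omega_{ji}$, the sets $\mathbb{L}$ and $\{\partial_t,\tau_x\partial_i\}$ have the same span over $\mathcal{B}$.
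Also each $[\partial_\alpha,\Gamma]$ is in the span of $\partial$. Let $|f|_n$ be the sum of $|\tau_x^{|I|}\partial_x^I\partial^Jf|$ over $|I|\leq k$ and $|I|+|J|\leq n$. Then:
\[
	\sum_{|J|\leq s}|\partial^JF^{(k)}|\approx|F|_{s+k} \ , \qquad
	\sum_{|J|\leq s}|\partial^J\partial\phi^{(k)}|\lesssim|\partial\phi|_{s+k} \ .
\]
Since $-g^{00}\approx1$, the equation expresses $\partial_t\partial\phi$ as a combination over $\mathcal{B}$ of $\partial_x\partial\phi$, $\partial\phi$ and $F$.
Removing time derivatives one at a time gives:
\[
	|\partial\phi|_{s+k} \ \lesssim\ \sum_{|I|\leq k}\sum_{|J|\leq s}|(\tau_x\partial_x)^I\partial_x^J\partial\phi|+|F|_{s+k-1} \ .
\]
Multiply by $\tau_x^a$ and take the $L^2_x$ norm at $t=0$. For the terms containing $F$ use
$\lp{f(0)}{L^2_x}\lesssim\int_0^1\lp{(f,\partial_tf)}{L^2_x}dt$.
\end{proof}


\appendix
\section{Hardy Inequalities}

\begin{lem}[Hardy inequalities]
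Let $0\leq a\leq1$, and let $f$ be smooth and vanish for large $r$. Then:
\begin{equation}
	\lp{\tau_x^{a-1}f}{L^2_x} \ \lesssim\ \lp{\tau_x^a\partial_xf}{L^2_x} \ . \label{hardy1}
\end{equation}
If $f$ is supported in $r\geq R$ with $R$ large, and $d\mu=du\,dr\,d\theta$, then also:
\begin{equation}
	\int|\chi'|r^{-2}f^2\,dxdt \ \lesssim\ \int|\chi'|f_r^2\,dxdt+\sup_t\lp{\partial f(t)}{L^2_x}^2 \ , \label{hardy2}
\end{equation}
\begin{multline}
	\sup_t\int_{\Sigma_t}\tau_+^{2a-2}f^2+\int\tau_+^{2a-1}\tau_0r^{-2}f^2\,d\mu\\
	\lesssim\ \int_{\Sigma_0}\tau_+^{2a-2}f^2+\sup_t\int_{\Sigma_t}\tau_+^{2a}\tau_0^2|\partial f|^2
	+\int\tau_+^{2a-1}f_r^2\,d\mu \ . \label{hardy3}
\end{multline}
\end{lem}

Below, $\partial_r$ is taken at fixed $t$. For large $r$ we have $-\partial_ru\approx1$ and $\partial_r^bt\approx1$.

\begin{proof}[Proof of \eqref{hardy1}]
In $r>R_0$ use $\int_{R_0}^\infty\partial_r(r^{2a+1}f^2)\,dr\leq0$ and Cauchy--Schwarz. Poincar\'e's inequality on the connected domain
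$\{r<2R_0\}\setminus\mathcal{K}$ then gives the rest.
\end{proof}

\begin{proof}[Proof of \eqref{hardy2}]
Integrate $\partial_r^b(|\chi'|rf^2)\geq|\chi'|(\frac12f^2-2r^2f_r^2)$ against $d\mu$. The boundary terms are
$O(\sup_t\int_{\Sigma_t}|\chi'|rf^2)$. On each radial ray in $\Sigma_t$ we have $\int|\chi'(u)|\,dr\lesssim1$, and
Cauchy--Schwarz gives $\sup_rrf^2\leq\int(\partial_rf)^2r^2dr$. So the boundary terms are bounded by the last term of \eqref{hardy2}.
\end{proof}

\begin{proof}[Proof of \eqref{hardy3}]
Let $\beta=\tau_-\tau_+^{2a-2}r^{-1}$. Since $a\leq1$ we have $\beta_r\leq-\beta/r$, and so:
\[
	\partial_r^b(\beta f^2)+\tfrac12r^{-1}\beta f^2 \ \leq\ 2r\beta f_r^2 \ \leq\ 2\tau_+^{2a-1}f_r^2 \ .
\]
Integrate against $d\mu$ up to any time, noting that $\beta\approx\tau_+^{2a-2}$ at $t=0$. This bounds the spacetime term on the left of \eqref{hardy3},
and also $\sup_t\int_{\Sigma_t}\beta f^2$. Next, expanding $\int_{\Sigma_t}\partial_r(u\tau_+^{2a-2}f^2)=0$ gives:
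\[
	\int_{\Sigma_t}\tau_+^{2a-2}f^2 \ \lesssim\ \int_{\Sigma_t}\big(\beta f^2+\tau_+^{a-1}|f|\cdot\tau_+^a\tau_0|\partial f|\big) \ .
\]
Cauchy--Schwarz completes the proof.
\end{proof}


\end{document}
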